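# Fibre powers and Barth–Larsen theorems for branched coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1980, Lazarsfeld proved that a smooth covering of degree $d$ of an $n$-dimensional projective manifold has the same complex cohomology as its base in degrees $\le n-d+1$, provided that its Tschirnhausen bundle is ample. For coverings of projective space, he also obtained the analogue for homotopy groups. We prove this analogue, and hence the theorem with integer coefficients, over an arbitrary base. It applies to simple abelian varieties and to rational homogeneous spaces of Picard number one. In particular, it settles a question of Debarre on Picard groups. We also describe the kernel on the first homotopy group outside the range of bijectivity.

*Mathematics Subject Classification 2020:* 14F35 (Primary), 14E20, 14J60, 14K12, 14M17 (Secondary).

## Introduction

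A submanifold of small codimension of complex projective space has, in low degrees, the topology of the ambient space. More precisely, if $Y\subset\mathbb P^{n+e}$ has dimension $n$, then $H^i(\mathbb P^{n+e},\mathbb C)\to H^i(Y,\mathbb C)$ is bijective for $i\le n-e$ by a theorem of Barth [Ba]. Larsen [Lar] strengthened this by showing that the pair $(\mathbb P^{n+e},Y)$ is $(n-e+1)$-connected.

Lazarsfeld discovered that coverings of small degree behave in the same way. Let $f\colon Y\to X$ be a finite surjective morphism of degree $d\ge2$ between smooth connected projective varieties of dimension $n$. The trace gives a splitting
$$f_*\mathcal O_Y=\mathcal O_X\oplus E_f^{*},$$
where $E_f$, the *Tschirnhausen bundle*, has rank $d-1$. The variety $Y$ embeds over $X$ in the total space of $E_f$. If $E_f$ is ample, then $f$ induces isomorphisms
$$H^i(X,\mathbb C)\xrightarrow{\ \sim\ }H^i(Y,\mathbb C)\qquad\text{for } i\le n-d+1 \tag{1}$$
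(*cf.* [L1] and [L3, Theorem 7.1.16]). Kim [Ki] extended (1) to $k$-ample bundles, with the bound lowered by $k$.

The ampleness of $E_f$ has been proved for the following bases:

- projective spaces, by Lazarsfeld [L1];
- Grassmannians, by Manivel [Man];
- Lagrangian Grassmannians and quadrics of dimensions three to six, by Kim and Manivel [KM];
- simple abelian varieties, when $f$ factors through no non-trivial isogeny, by Debarre [De];
- all rational homogeneous spaces of Picard number one, in a recent preprint of Du and Fang [DF].

Isomorphism (1) is the counterpart of Barth's theorem, and it does not detect torsion. The counterpart of Larsen's theorem is the assertion that
$$\pi_i(Y)\to\pi_i(X)\ \text{ is bijective for } i\le n-d+1 \text{ and surjective for } i=n-d+2. \tag{2}$$
Lazarsfeld proved (2) for $X=\mathbb P^n$ (*cf.* [L2, §3]). His argument uses Deligne's connectedness theorem for the diagonal of $\mathbb P^n\times\mathbb P^n$, which is special to that base.

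For other bases, a question arises already in degree two. When $X$ is a simple abelian variety and $f$ is as above, Debarre knew that $\pi_1(Y)\simeq\pi_1(X)$ for $d\le n$. For $d\le n-1$, he showed that the maps
$$H^2(X,\mathbb Z)\to H^2(Y,\mathbb Z)\qquad\text{and}\qquad \operatorname{Pic}X\to\operatorname{Pic}Y \tag{3}$$
are injective with finite cokernel, and he put forward their bijectivity as likely (*cf.* [De, §1]). For general rational homogeneous spaces, the conclusion drawn in [DF] is again (1), with complex coefficients.

We prove that (2) holds whenever $E_f$ is ample. Consequently, (1) holds with integer coefficients, and the maps (3) are bijective. This follows from a more general statement.

**Theorem.** – *Let $X$ be a smooth connected projective variety of dimension $n$, and let $E$ be a $k$-ample vector bundle of rank $e\ge1$ on $X$. Let $Y$ be a non-empty compact local complete intersection of pure dimension $n$ in the total space of $E$. Then the projection $Y\to X$ is $(n-e-k+1)$-connected.*

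When $m:=n-e-k+1$ is positive, we also determine the kernel of the epimorphism $\pi_m(Y)\to\pi_m(X)$. It is generated, under the action of the fundamental group, by the image of a variation operator
$$\operatorname{VAR}_m\colon\ \pi_m(Y\times_XY,\Delta)\to\pi_m(Y), \tag{4}$$
where $\Delta$ is the diagonal.

The proof starts from Lazarsfeld's observation that $\Delta$ is the zero locus of a section of the pull-back of $E$ to $Y\times_XY$. We make the same observation on every fibre power $Y\times_X\cdots\times_XY$, and then recover $X$ from these spaces by descent. This replaces Deligne's theorem.

There is one difficulty. Sommese's Lefschetz theorem for zero loci of ample bundles is a statement about cohomology, and its homotopical form is an open problem (*cf.* [Mat, Problem 1.2] and [AB]). We do not solve that problem. The zero loci that occur here are retracts of the ambient spaces, and for retracts, cohomology with local coefficients is enough.

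The descent construction is classical (*cf.* [Se], [ER]). Multiple point spaces were used in a related way, to study images of finite maps, by Goryunov and Mond [GoM] and by Houston [Ho].

Section 1 introduces the fibre powers. Section 2 proves the form of Sommese's theorem that we need, and Section 3 turns it into a statement on homotopy groups. Operator (4) is defined in Section 4. The main result is proved in Section 5 and applied in Section 6.

**Notation 0.1.** – Schemes are of finite type over $\mathbb C$, and topological statements concern their complex points with the classical topology. We abbreviate "local complete intersection" to *lci*. An lci scheme need not be reduced or irreducible.

For $r\ge0$, a map is *$r$-connected* if it is surjective on $\pi_0$ and, at every base point, bijective on $\pi_i$ for $i<r$ and surjective on $\pi_r$. The condition is empty for $r<0$. A pair is $r$-connected if its inclusion map is. Local systems are local systems of abelian groups, with no finiteness assumption.

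A line bundle on a projective scheme is *$k$-ample* if some positive power of it is generated by sections defining a morphism whose fibres have dimension $\le k$. A vector bundle $F$ is $k$-ample if $\mathcal O(1)$ is $k$-ample on the bundle $\mathbb P(F)$ of rank one quotients (*cf.* [So]). Thus $0$-ample means ample. Quotients and finite pull-backs of $k$-ample bundles are $k$-ample.

## 1. Coverings and their fibre powers

It costs nothing to allow a change of base, so Sections 1 to 5 use the following setting.

**Hypotheses 1.1.** – Let $X$, $E$ and $Y$ be as in the Theorem of the introduction. The projection $f\colon Y\to X$ is proper and affine, hence finite. It is surjective because $\dim Y=n$. Let $V$ be a connected projective lci scheme of pure dimension $v$, with a finite morphism $V\to X$. Put
$$W:=V\times_XY\qquad\text{and}\qquad m:=v-e-k+1,$$
and let $\varphi\colon W\to V$ be the projection. The main case is $V=X$, where $\varphi=f$.

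For $p\ge0$, set
$$W_p:=W\times_V\cdots\times_VW\qquad(p+1\text{ factors}).$$
Its points are tuples $(w_0,\dots,w_p)$ lying in one fibre of $\varphi$. We denote the projections by $\mathrm{pr}_0,\dots,\mathrm{pr}_p$, and we identify the diagonal $\Delta_p=\{w_0=\dots=w_p\}$ with $W$.

**Lemma 1.2.** – *Each $W_p$ is a projective lci scheme of pure dimension $v$, finite over $X$.*

*Proof.* The scheme $W_p$ is finite over $V$. Hence it is projective, finite over $X$, and of dimension at most $v$.

It is also the inverse image of the small diagonal under $V\times Y^{p+1}\to X^{p+2}$. The source of this map is lci of pure dimension $v+(p+1)n$. Since $X$ is smooth, the small diagonal is locally defined by $(p+1)n$ equations. Every component of $W_p$ therefore has dimension exactly $v$. As lci schemes are Cohen–Macaulay, the equations form a regular sequence. ∎

For $p\ge1$, we embed $W_{p-1}$ in $W_p$ by repeating the last coordinate.

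**Lemma 1.3.** – *The subspace $W_{p-1}$ is a retract of $W_p$. It is the zero set of a section of a $k$-ample vector bundle of rank $e$ on $W_p$.*

*Proof.* Forgetting the last coordinate is a retraction. The pull-back of $E$ to $W_p$ is $k$-ample by Lemma 1.2. Let $j\colon W\to Y\subset E$ be the natural map, which is injective on every fibre of $\varphi$. Then
$$(w_0,\dots,w_p)\mapsto j(w_p)-j(w_{p-1})$$
is a section of this pull-back, and it vanishes exactly where $w_p=w_{p-1}$. ∎

A proper subanalytic map with finite fibres can be triangulated (*cf.* [Har]). We fix finite triangulations of $W$ and $V$ for which $\varphi$ is simplicial. Since its fibres are finite, $\varphi$ maps each simplex homeomorphically onto a simplex.

Each $W_p$ is then a finite simplicial complex. Its simplices are the $(p+1)$-tuples of simplices of $W$ having the same image in $V$. The maps that forget or repeat a coordinate are simplicial.

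## 2. Cohomology of zero loci

In this section, $T$ is a projective lci scheme of pure dimension $N$, and $\mathcal L$ is a local system on $T$. We use the Lefschetz hyperplane theorem in the following form, due to Hamm and to Goresky and MacPherson.

**Theorem 2.1** (*cf.* [Ham], [GM, II.1.2], [FL, §9]). – *If $D$ is the zero set of an arbitrary section of an ample line bundle on $T$, then the pair $(T,D)$ is $(N-1)$-connected.*

The next two statements are versions of results of Sommese [So], allowing singularities and local coefficients. The passage to $\mathbb P(F)$ is the standard one (*cf.* [L3, §7.1]). We include proofs because the coefficients matter. Recall that $H^j(T,D;\mathcal L)=H^j_c(T\setminus D;\mathcal L)$ for every closed algebraic subset $D$.

**Lemma 2.2.** – *If $D$ is the zero set of a section of a $k$-ample line bundle $A$ on $T$, then*
$$H^j_c(T\setminus D;\mathcal L)=0\qquad\text{for } j<N-k.$$

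*Proof.* We argue by induction on $k$. The case $k=0$ follows from Theorem 2.1. We may thus assume $N>k\ge1$. Let $\psi\colon T\to\mathbb P^M$ be a morphism defined by a power of $A$, with fibres of dimension $\le k$. Fix also a projective embedding of $T$.

We claim that a general hypersurface $G$ of degree $a>M$ in this embedding meets every fibre of $\psi$ in dimension $\le k-1$. Indeed, containing a given irreducible variety of positive dimension imposes at least $a+1$ linear conditions on $G$. For a fixed $t\in\mathbb P^M$, the hypersurfaces with $\dim(G\cap\psi^{-1}(t))\ge k$ therefore form a set of codimension at least $a+1$. The union of these sets over all $t$ has codimension at least $a+1-M>0$, which proves the claim.

We may also assume that $G$ contains no component of $T$. Then $T_1:=T\cap G$ is lci of pure dimension $N-1$, and $A|_{T_1}$ is $(k-1)$-ample. Consider the exact sequence
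$$H^j_c\bigl(T\setminus(D\cup T_1);\mathcal L\bigr)\to H^j_c(T\setminus D;\mathcal L)\to H^j_c(T_1\setminus D;\mathcal L).$$
The set $D\cup T_1$ is the zero set of a section of the ample bundle $A\otimes\mathcal O_T(a)$, so the first group vanishes for $j<N$. By induction, the last group vanishes for $j<(N-1)-(k-1)$. ∎

**Proposition 2.3.** – *If $Z$ is the zero set of a section $s$ of a $k$-ample vector bundle $F$ of rank $e\ge1$ on $T$, then*
$$H^j(T,Z;\mathcal L)=0\qquad\text{for } j\le N-e-k.$$

*Proof.* The scheme $P:=\mathbb P(F)$ is lci of pure dimension $N+e-1$. The section $s$ induces a section of $\mathcal O_P(1)$. Its zero set $D$ contains the whole fibre of $P$ over a point of $Z$, and it meets every other fibre in a hyperplane. Hence
$$\pi\colon\ P\setminus D\to T\setminus Z$$
is a locally trivial bundle with fibre $\mathbb C^{e-1}$. Its fibres are canonically oriented, so $R\pi_!\pi^*\mathcal L\simeq\mathcal L[-2e+2]$. It follows that
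$$H^j(T,Z;\mathcal L)\simeq H^{j+2e-2}_c(P\setminus D;\pi^*\mathcal L).$$
By Lemma 2.2, this group vanishes when $j+2e-2<N+e-1-k$. ∎

## 3. Homotopy groups of the diagonals

In general, vanishing of relative cohomology does not give injectivity on fundamental groups. A retraction supplies it.

**Lemma 3.1.** – *Let $(T,Z)$ be a CW pair such that $Z$ is a retract of $T$, and let $r\ge0$. If $H^j(T,Z;\mathcal L)=0$ for all $j\le r$ and all local systems $\mathcal L$ on $T$, then $(T,Z)$ is $r$-connected.*

*Proof.* The map $\pi_0(Z)\to\pi_0(T)$ is injective because of the retraction. It is surjective because $H^0(T,Z;\mathbb Z)=0$. We may therefore assume that $T$ and $Z$ are connected and that $r\ge1$.

Let $\widetilde T$ be the universal covering of $T$, and let $\widetilde Z\subset\widetilde T$ be the inverse image of $Z$. For $\mathcal L=\operatorname{Hom}_{\mathbb Z}(\mathbb Z[\pi_1(T)],\mathbb Q/\mathbb Z)$, one has
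$$H^j(T,Z;\mathcal L)\simeq\operatorname{Hom}\bigl(H_j(\widetilde T,\widetilde Z;\mathbb Z),\mathbb Q/\mathbb Z\bigr).$$
Thus $H_j(\widetilde T,\widetilde Z;\mathbb Z)=0$ for $j\le r$.

The case $j=1$ shows that $\widetilde Z$ is connected, so $\pi_1(Z)\to\pi_1(T)$ is surjective. This map is also injective, because of the retraction. Hence $\widetilde Z$ is simply connected, and the relative Hurewicz theorem shows that $(\widetilde T,\widetilde Z)$ is $r$-connected. The same then holds for $(T,Z)$. ∎

**Proposition 3.2.** – *Under Hypotheses 1.1, the pair $(W_p,\Delta_p)$ is $(m-1)$-connected for every $p\ge0$.*

*Proof.* We may assume $m\ge1$. By Lemmas 1.2 and 1.3, Proposition 2.3 and Lemma 3.1, each of the inclusions
$$W_0\subset W_1\subset\dots\subset W_p$$
is $(v-e-k)$-connected. Their composite is the inclusion of $\Delta_p$. ∎

The connectivity does not decrease as $p$ grows, because all the fibre powers have the same dimension.

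## 4. The variation operator of a covering

Fix a base point $*\in W=\Delta_1$ and an integer $q\ge1$. An element of $\pi_q(W_1,\Delta_1,*)$ is represented by a map $\alpha\colon[0,1]^q\to W_1$ which sends the face $x_q=0$ into $\Delta_1$ and the other faces to $*$.

The two cells $\mathrm{pr}_0\circ\alpha$ and $\mathrm{pr}_1\circ\alpha$ of $W$ agree on the boundary of the cube. They can therefore be joined along the face $x_q=0$. This is the gluing used by Chéniot and Eyral [CE, §4] for a relative cell and its transform by a monodromy. Writing $x'=(x_1,\dots,x_{q-1})$, we put
$$
\hat\alpha(x',x_q):=
\begin{cases}
\mathrm{pr}_0\,\alpha(x',1-2x_q), & 0\le x_q\le \tfrac12,\\[2pt]
\mathrm{pr}_1\,\alpha(x',2x_q-1), & \tfrac12\le x_q\le1.
\end{cases}
$$

**Lemma 4.1.** – *The rule $[\alpha]\mapsto[\hat\alpha]$ defines a map*
$$\operatorname{VAR}_q\colon\ \pi_q(W_1,\Delta_1,*)\to\pi_q(W,*),$$
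*whose image lies in the kernel of $\varphi_*\colon\pi_q(W,*)\to\pi_q(V,\varphi(*))$.*

*Proof.* The map $\hat\alpha$ is continuous and sends the boundary of the cube to $*$. Applying the same formula to a homotopy of relative cells gives a based homotopy, so $\operatorname{VAR}_q$ is well defined.

Put $\beta:=\varphi\circ\mathrm{pr}_0\circ\alpha=\varphi\circ\mathrm{pr}_1\circ\alpha$. Then $\varphi\hat\alpha(x',x_q)=\beta(x',|2x_q-1|)$. The formula
$$\bigl((x',x_q),t\bigr)\mapsto\beta\bigl(x',\max(t,|2x_q-1|)\bigr)$$
is a based homotopy from $\varphi\hat\alpha$ to the constant map. ∎

We denote by $\langle\operatorname{Im}\operatorname{VAR}_q\rangle$ the smallest subgroup of $\pi_q(W,*)$ that contains the image of $\operatorname{VAR}_q$ and is stable under the action of $\pi_1(W,*)$. For $q=1$, this is the normal subgroup generated by the image. In all cases it is contained in $\ker\varphi_*$.

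## 5. Connectivity of the covering – Main result

**Theorem 5.1.** – *Under Hypotheses 1.1, the map $\varphi\colon W\to V$ is $m$-connected. If $m\ge1$, it induces an isomorphism*
$$\pi_m(W,*)\big/\langle\operatorname{Im}\operatorname{VAR}_m\rangle\xrightarrow{\ \sim\ }\pi_m(V,\varphi(*)).$$

The case $V=X$ is the Theorem of the introduction. We record its cohomological consequences first.

**Corollary 5.2.** – *Take $V=X$, so that $m=n-e-k+1$.*

(i) *The map $f^*\colon H^i(X,\mathbb Z)\to H^i(Y,\mathbb Z)$ is bijective for $i<m$. For $i=m$, it is injective with torsion-free cokernel.*

(ii) *If $Y$ is smooth and $m\ge3$, then $f^*\colon\operatorname{Pic}X\to\operatorname{Pic}Y$ is bijective.*

*Proof.* Let $C$ be the mapping cylinder of $f$. By Theorem 5.1, $H_i(C,Y;\mathbb Z)=0$ for $i\le m$. Hence $H^i(C,Y;\mathbb Z)$ vanishes for $i\le m$ and is torsion-free for $i=m+1$. This gives (i).

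If $Y$ is smooth and $m\ge3$, then (i) and the Hodge decomposition show that $H^i(X,\mathcal O_X)\simeq H^i(Y,\mathcal O_Y)$ for $i\le2$. Assertion (ii) follows from the exponential sequence and the five lemma. ∎

*Proof of Theorem 5.1.* The map $\varphi$ is surjective, so we may assume $m\ge1$. Let $\Sigma^p$ be the standard $p$-simplex, with barycentric coordinates $(t_0,\dots,t_p)$. Form the space
$$B:=\Bigl(\coprod_{p\ge0}W_p\times\Sigma^p\Bigr)\Big/\sim,$$
in which a point $(w_0,\dots,w_p;t_0,\dots,t_p)$ with $t_i=0$ is identified with the point obtained by deleting $w_i$ and $t_i$. This is a CW complex with one cell $\tau\times\Sigma^p$ for each $p$ and each simplex $\tau$ of $W_p$. It comes with a map
$$\varepsilon\colon B\to V,\qquad (w_0,\dots,w_p;t_0,\dots,t_p)\mapsto\varphi(w_0).$$

**Lemma 5.3.** – *The map $\varepsilon$ is a homotopy equivalence.*

*Proof.* For a subcomplex $S\subset V$, let $B_S:=\varepsilon^{-1}(S)$. This is a subcomplex of $B$.

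Suppose first that $\varphi$ has a continuous section $s$ over $S$. We regard $s$ as a map $S\to W_0\subset B$, so that $\varepsilon\circ s=\mathrm{id}_S$. For a point of $B_S$ lying over $x$, and for $u\in[0,1]$, consider
$$(w_0,\dots,w_p;t_0,\dots,t_p)\mapsto\bigl(s(x),w_0,\dots,w_p;\ u,(1-u)t_0,\dots,(1-u)t_p\bigr).$$
This formula respects the identifications. It defines a homotopy from the identity of $B_S$ to $s\circ\varepsilon$. So $B_S\to S$ is a homotopy equivalence.

Every closed simplex $\sigma$ of $V$ is the homeomorphic image of a simplex of $W$. The preceding argument therefore applies to $S=\sigma$ and to $S=\partial\sigma$.

Now build $V$ by adding its simplices in order of increasing dimension. If $S=S'\cup\sigma$ with $S'\cap\sigma=\partial\sigma$, then $B_S=B_{S'}\cup B_\sigma$ and $B_{S'}\cap B_\sigma=B_{\partial\sigma}$. The gluing lemma for homotopy equivalences completes the induction. ∎

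Let $B^0\subset B$ be the image of $\coprod_p\Delta_p\times\Sigma^p$. Then $B^0=W\times K$, where $K$ is the space obtained by applying the construction of $B$ to the identity map of a point. The homotopy in the proof of Lemma 5.3 contracts $K$. Thus the projection $\rho\colon B^0\to W$ is a homotopy equivalence, and
$$\varepsilon|_{B^0}=\varphi\circ\rho. \tag{5.4}$$
It therefore suffices to study the inclusion $B^0\subset B$.

For $p\ge1$, let $B^p$ be the union of $B^0$ and the images of $W_q\times\Sigma^q$ for $q\le p$. Since $W_0=\Delta_0$, the space $B^p$ is obtained from $B^{p-1}$, for every $p\ge1$, by attaching $W_p\times\Sigma^p$ along
$$(W_p\times\partial\Sigma^p)\cup(\Delta_p\times\Sigma^p).$$

By Proposition 3.2, $W_p$ is homotopy equivalent, relative to $\Delta_p$, to a complex obtained from $\Delta_p$ by attaching cells of dimension $\ge m$ (*cf.* [Hat, Corollary 4.16]). Multiply these cells by $\Sigma^p$ and apply the gluing lemma. We obtain:

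(5.5) *Up to homotopy equivalence relative to $B^{p-1}$, the space $B^p$ is obtained from $B^{p-1}$ by attaching cells of dimension $\ge m+p$.*

Every compact subset of $B$ lies in some $B^p$. Hence $(B,B^0)$ is $m$-connected and $(B,B^1)$ is $(m+1)$-connected. By (5.4) and Lemma 5.3, the first of these facts says that $\varphi$ is $m$-connected. In particular, $W$ is connected.

The second fact gives $\pi_m(B^1)\simeq\pi_m(B)$. Consequently, the kernel of $\pi_m(B^0)\to\pi_m(B)$ is generated, under the action of $\pi_1(B^0)$, by the attaching maps of the $(m+1)$-cells in (5.5) for $p=1$.

Such a cell has the form $D^m\times\Sigma^1$, where $D^m$ is an $m$-cell of the chosen model of $(W_1,\Delta_1)$. Let
$$\alpha\colon\ (D^m,\partial D^m)\to(W_1,\Delta_1)$$
be the map that it defines. The attaching map of $D^m\times\Sigma^1$, followed by $\rho$, is a sphere in $W$ made of three pieces:

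- the map $\mathrm{pr}_0\circ\alpha$ on one end of the cylinder;
- the map $\mathrm{pr}_1\circ\alpha$ on the other end;
- the constant homotopy of $\alpha|_{\partial D^m}$ on the side $\partial D^m\times\Sigma^1$.

Since $\Delta_1$ is path connected, $\alpha$ is homotopic, through maps of pairs, to a relative cell $\alpha'$ based at $*$. Up to orientation, the sphere above is then freely homotopic to $\widehat{\alpha'}$. This shows that $\ker\varphi_*\subset\langle\operatorname{Im}\operatorname{VAR}_m\rangle$. Lemma 4.1 gives the opposite inclusion, and Theorem 5.1 is proved. ∎

**Remark 5.6.** – Let $Y\subset\mathbb P^{n+e}$ be an lci of pure dimension $n$. The complement of a linear subspace $\mathbb P^{e-1}$ disjoint from $Y$ is the total space of $\mathcal O(1)^{\oplus e}$ over $\mathbb P^n$. Since $(\mathbb P^{n+e},\mathbb P^n)$ is $(2n+1)$-connected, Theorem 5.1 shows that $(\mathbb P^{n+e},Y)$ is $(n-e+1)$-connected. It thus contains Larsen's theorem and its known extension to local complete intersections (*cf.* [FL, §9]).

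## 6. Coverings of abelian varieties and of rational homogeneous spaces

In this section, $f\colon Y\to X$ is a finite surjective morphism of degree $d\ge2$ between smooth connected projective varieties of dimension $n$. The inclusion $E_f^*\subset f_*\mathcal O_Y$ induces a surjection of algebras $\operatorname{Sym}E_f^*\to f_*\mathcal O_Y$. This is the embedding of $Y$ in the total space of $E_f$. Theorem 5.1 and Corollary 5.2, with $e=d-1$, give the following result.

**Theorem 6.1.** – *If $E_f$ is $k$-ample, then $f$ is $(n-d-k+2)$-connected. In particular,*
$$H^i(X,\mathbb Z)\xrightarrow{\ \sim\ }H^i(Y,\mathbb Z)\qquad\text{for } i\le n-d-k+1,$$
*and $\operatorname{Pic}X\simeq\operatorname{Pic}Y$ if $d\le n-k-1$.*

Debarre [De, Theorem 1.1] proved that $E_f$ is ample when $X$ is a simple abelian variety and $f$ factors through no non-trivial isogeny $X'\to X$. We can therefore answer his question.

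**Corollary 6.2.** – *Suppose that $X$ is a simple abelian variety and that $f$ factors through no non-trivial isogeny. Then $f$ is $(n-d+2)$-connected. In particular:*

(i) $\pi_i(Y)=0$ *for* $2\le i\le n-d+1$;

(ii) $H^i(Y,\mathbb Z)\simeq\bigwedge^iH^1(X,\mathbb Z)$ *for* $i\le n-d+1$;

(iii) *both maps* (3) *are bijective if* $d\le n-1$.

Next, let $X=G/P$ be a rational homogeneous space. Let $k_X$ be the largest dimension of a fibre of the projections $G/P\to G/Q$, where $Q$ runs through the maximal parabolic subgroups containing $P$. Thus $k_X=0$ when $X$ has Picard number one. Du and Fang [DF, Theorems 1.1 and 5.2] prove that $E_f$ is $k_X$-ample.

**Corollary 6.3.** – *If $X$ is a rational homogeneous space, then $f$ is $(n-d-k_X+2)$-connected. If $X$ has Picard number one, then:*

(i) *the pull-backs of the Schubert classes form a basis of $H^i(Y,\mathbb Z)$ for $i\le n-d+1$;*

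(ii) *$Y$ is simply connected if $d\le n$;*

(iii) *$\operatorname{Pic}Y$ is generated by $f^*\mathcal O_X(1)$ if $d\le n-1$.*

This is the only statement of the article that depends on the preprint [DF]. For Grassmannians, Lagrangian Grassmannians and quadrics of dimensions three to six, the published ampleness theorems of [Man] and [KM] suffice.

We finish by showing that the bound of Theorem 6.1 is attained over every base. Assume $n\ge2$, and let $L$ be a very ample line bundle on $X$.

**Example 6.4.** – (a) Let $Y$ be a general member of $|\mathcal O(n)\boxtimes L|$ on $\mathbb P^1\times X$ (compare the last remark of [De]). Its equation has $n+1$ coefficients in $H^0(X,L)$, and they have no common zero. So $f\colon Y\to X$ is finite of degree $d=n$.

Pushing forward the ideal sequence of $Y$ gives $E_f\simeq L^{\oplus(n-1)}$, which is ample. Hence $f$ is $2$-connected. If $X$ is an abelian variety, it follows that $f$ factors through no non-trivial isogeny.

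By the Lefschetz hyperplane theorem, $H^2(\mathbb P^1\times X,\mathbb Z)$ injects into $H^2(Y,\mathbb Z)$. The class of $\mathcal O_{\mathbb P^1}(1)|_Y$ therefore does not come from $X$. Thus $f$ is not $3$-connected, and neither of the maps (3) is surjective. The condition $d\le n-1$ in Corollaries 6.2 and 6.3 is therefore optimal.

(b) Choose $L$ with $H^0(X,K_X\otimes L)\ne0$, and let $f$ be the double covering branched along a smooth member of $|L^{\otimes2}|$. Then $E_f=L$, so $f$ is $n$-connected. It is not $(n+1)$-connected, because
$$H^0(Y,K_Y)=H^0(X,K_X)\oplus H^0(X,K_X\otimes L).$$
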